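\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\glmn}{\mathfrak{gl}_{M|N}}
\newcommand{\dyg}{\mathrm{DY}(\glmn)}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\ndo}{End}
\DeclareMathOperator{\om}{Hom}

\begin{document}

\title[Intertwiners and the double Yangian of $\glmn$]{Intertwiners and the quantum vertex superalgebra of the double Yangian of $\glmn$}
\author{Claude}
\date{Autonomous unpublished manuscript}

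\begin{abstract}
In this paper, we give a short proof of the theorem of Bagnoli and Ko\v{z}i\'{c} that the vacuum module $V^c(\glmn)$ over the double Yangian is an $h$-adic quantum vertex superalgebra which acts on all restricted modules of level $c\in\CC$. We construct the vertex operator map and the braiding as intertwiners for the dual Yangian. An intertwiner is determined by its value at the vacuum vector. Comparing such values, we obtain the weak associativity, the $\Sc$-locality, the hexagon identity and the quantum Yang--Baxter equation. The case $N=0$ is the Etingof--Kazhdan theorem for the rational $R$-matrix.
\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}\label{sec1}

The super Yangian of $\glmn$ goes back to Nazarov \cite{Naz}, and its centrally extended double $\dyg$ to Zhang \cite{Z}. In the even case, Etingof and Kazhdan \cite{EK} showed that the vacuum module over the double Yangian is a quantum vertex algebra, with vertex operators built from the quantum currents of Reshetikhin and Semenov-Tian-Shansky \cite{RS}. Recently, Bagnoli and Ko\v{z}i\'{c} \cite[Thm. 4.3]{BK2} extended this result to the vacuum module $V=V^c(\glmn)$ and proved that restricted $\dyg$-modules of level $c$ are $V$-modules.

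The proof in \cite{BK2} checks the conditions involving the grading and refers to the even case for the others. In \cite[Thm. 2.3]{EK}, most of those are left to direct computation, which is carried out in \cite[Thm. 4.1]{JKMY} and \cite[Thm. 2.3.8]{Gar}; see also \cite{BJK} for the types $B$, $C$ and $D$. In that approach, one first shows that the formulas for the vertex operator map $Y$ and the braiding $\Sc$ respect the defining relations. Then one evaluates the axioms on two or three generating series of arbitrary lengths and rearranges the resulting products of $R$-matrices. A more conceptual argument, based on universal $R$-matrices of Hopf algebras, was found by Abedin and Niu \cite{AN} for the double Yangians of cotangent Lie algebras.

In this paper, we prove both assertions of \cite[Thm. 4.3]{BK2}, for all $c\in\CC$, by a different route. Put $T(u)=T^+(u)$ and $L(u)=T^-(u+hc/2)$, and let superscripts indicate the factors of $V\ot V$. We define $Y$ and $\Sc$ by the relations
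\begin{align*}
T(z+u)\,Y(z)&=Y(z)\,T^1(u)\,L^2(z+u), & Y(z)(\vac\ot a)&=a,\\
L^1(u-z-hc)\,T^2(u)\,\Sc(z)&=\Sc(z)\,T^2(u)\,L^1(u-z), & \Sc(z)(a\ot\vac)&=a\ot\vac .
\end{align*}
Since $V$ is free of rank one over the dual Yangian, each line has exactly one solution. The same uniqueness proves the axioms: the maps to be compared obey a common relation of this kind, and they agree when one argument is $\vac$. We need no crossing symmetry and no universal $R$-matrix. Long products of $R$-matrices appear only in the explicit formula for $\Sc$, from which the unitarity and the shift condition are read off. All maps are even by construction, so the grading requires no separate treatment.

In Section \ref{sec2}, we recall the double Yangian. Apart from the unitarity of the $R$-matrix, the only result we import is the Poincar\'{e}--Birkhoff--Witt description of $V$ from \cite{BK}, which also underlies the statement in \cite{BK2}.

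In Section \ref{sec3}, we prove two lemmas on intertwiners and apply them to $Y$ and $\Sc$. Several ingredients have well-known antecedents. Lemma \ref{lem1} is a form of Frobenius reciprocity. Identity \eqref{LY} is a matrix version of the pseudo-endomorphism property; cf. \cite[Subsect. 1.7]{EK} and \cite{Li0,JKLT}. Proposition \ref{three} follows the classical description of commutativity and associativity by three expansions of one function \cite{FHL}, and it is a form of the $\Sc$-Jacobi identity \cite{Li,DGK}. A different representation-theoretic construction of $V$ in the even case, by conformal blocks, is given in \cite[Sect. 3]{EK}.

In Section \ref{sec4}, we state and prove the theorem. The further results of \cite{BK2}, on central elements and reflection algebras, are not considered here.

\section{Double Yangian and its vacuum module}\label{sec2}

In this section, we fix the notation and recall the necessary facts from \cite{BK,BK2}.

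Let $M\neq N$ and $E=\CC^{M|N}$. Put $\bar i=0$ for $i\leqslant M$ and $\bar i=1$ for $i>M$. Our $\CC[[h]]$-modules are $\ZZ_2$-graded and topologically free, i.e., of the form $W=W'[[h]]$. Equivalently, they are torsion-free, separated and complete; see \cite[Ch. XVI]{Kas}. The subscript $h$ denotes the $h$-adic completion of a space of series, e.g., $W((z))_h=W'((z))[[h]]$. Tensor products are completed and obey the sign rule. In particular, the flip is $\sigma(a\ot b)=(-1)^{\bar a\bar b}\,b\ot a$.

By a \emph{matrix on $W$} we mean an even element of $\ndo E\ot\ndo W$, regarded as an operator on $E\ot W$, or a series of such elements. The subscript of a matrix indicates the copy of $E$ on which it acts, and the superscript indicates the factor in a tensor product of modules. Being even, two matrices commute if they share neither a copy of $E$ nor a module factor.

Let $P=\sum_{i,j}(-1)^{\bar j}e_{ij}\ot e_{ji}$, and let $g(u)\in 1+u^{-1}\CC[[u^{-1}]]$ be the solution of $g(u+M-N)=(1-u^{-2})g(u)$. We use only the normalized $R$-matrix
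$$
R(u)=g(u/h)\left(1-hPu^{-1}\right),
$$
which is denoted by $\overline R(u)$ in \cite{BK,BK2}. By \cite[Sect. 2]{BK}, it satisfies
\begin{equation}\label{uni}
R_{12}(u)=R_{21}(u)=R_{12}(-u)^{-1}.
\end{equation}
We say that a matrix $A(u)$ satisfies the \emph{$RTT$ relation} if
$$
(u-v-hP)\,A_1(u)A_2(v)=A_2(v)A_1(u)\,(u-v-hP).
$$
Clearly, a product of two such matrices acting on different module factors satisfies it too.

The \emph{double Yangian} $\dyg$ has an even central generator $C$ and generators $t_{ij}^{(\pm r)}$ of parity $\bar i+\bar j$, where $1\leqslant i,j\leqslant M+N$ and $r\geqslant 1$. They are collected in the matrices $T^\pm(u)=\sum_{i,j}(-1)^{\bar i\bar j+\bar j}e_{ij}\ot t^\pm_{ij}(u)$, where
$$
t_{ij}^-(u)=\delta_{ij}+h\sum_{r\geqslant1}t_{ij}^{(r)}u^{-r},\qquad
t_{ij}^+(u)=\delta_{ij}-h\sum_{r\geqslant1}t_{ij}^{(-r)}u^{r-1}.
$$
The defining relations are the $RTT$ relations for $T^+(u)$ and $T^-(u)$, together with
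$$
R(u-v+hC/2)\,T_1^-(u)\,T_2^+(v)=T_2^+(v)\,T_1^-(u)\,R(u-v-hC/2).
$$
As usual, they are divided by their common factor $h^2$, which makes no difference on torsion-free modules. A $\dyg$-module $W$ is \emph{restricted of level $c$} if it is topologically free, $C$ acts as the scalar $c$, and the entries of $T^-(u)$ map $W$ to $W[u^{-1}]_h$.

Fix $c\in\CC$ and put
$$
\kappa=hc,\qquad T(u)=T^+(u),\qquad L(u)=T^-(u+\kappa/2).
$$
On a restricted module of level $c$, we have
\begin{align}
R(x-y)\,A_0(x)A_1(y)&=A_1(y)A_0(x)\,R(x-y)\qquad\text{for }A=T,L,\label{AA}\\
R(x-y+\kappa)\,L_0(x)T_1(y)&=T_1(y)L_0(x)\,R(x-y),\label{LT}\\
R(x-y-\kappa)\,T_0(x)L_1(y)&=L_1(y)T_0(x)\,R(x-y).\label{TL}
\end{align}
Relation \eqref{AA} is a scalar multiple of the $RTT$ relation, so it holds for any expansion of $(x-y)^{-1}$. In the other two, the $R$-matrices are expanded in nonnegative powers of the argument of $T$, and \eqref{TL} follows from \eqref{LT} by \eqref{uni}.

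The \emph{vacuum module} $V=V^c(\glmn)$ is the $h$-adically completed $\dyg$-module of level $c$ generated by an even vector $\vac$ subject to $T^-(u)\vac=\vac$. The \emph{dual Yangian} is the algebra given by the generators $t_{ij}^{(-r)}$ and the $RTT$ relation for $T(u)$. We use the following consequence of the Poincar\'{e}--Birkhoff--Witt theorem; see \cite[Lemma 2.8 and Thm. 2.9]{BK}, and \cite[Sect. 4]{BK2} for the $h$-adic form.

\begin{thm}\label{pbw}
The module $V$ is restricted of level $c$, and the action on $\vac$ identifies the $h$-adic completion of the dual Yangian with $V$.
\end{thm}

For $\bu=(u_1,\ldots,u_n)$, write $T_{[n]}(\bu)=T_1(u_1)\cdots T_n(u_n)$, and similarly for other matrices. The coefficients of $T_{[n]}(\bu)\vac$ span a submodule containing $h^n$ times every monomial of length $n$ in the $t_{ij}^{(-r)}$ applied to $\vac$. Thus, Theorem \ref{pbw} implies the following.
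\begin{enumerate}
\item[(V1)] A closed submodule of $V$ which contains $\vac$ and is stable under all $t_{ij}^{(-r)}$ equals $V$. A linear map from $V$ to a topologically free module is determined by its values on the series $T_{[n]}(\bu)\vac$, $n\geqslant0$.
\item[(V2)] Let $\rho(u)\equiv1\bmod h$ be a matrix on a topologically free module $H$, which is a power series in $u$ and satisfies the $RTT$ relation. For every even $f\in H$, there is an even linear map $V\to H$ which sends $\vac$ to $f$ and intertwines $T(u)$ with $\rho(u)$.
\end{enumerate}

\section{Intertwiners on the vacuum module}\label{sec3}

In this section, we construct the vertex operator map and the braiding, and we derive the relations from which the axioms will follow.

\subsection{Existence and uniqueness of intertwiners}

Let $K=K'[[h]]$, where $K'$ is a commutative $\CC$-algebra. If $W$ is restricted and $y\in K$ is invertible, then $L(y)$ is a well-defined $K$-linear matrix on $W\ot K$. Indeed, modulo any power of $h$, it sends each vector of $W$ to a polynomial in $y^{-1}$. The same applies to $L(y+u)$ and $R(y+u)$, which we always expand as power series in $u$. Maps are extended $K$-linearly, and coefficientwise to series, without change of notation.

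Let $X$ and $Z$ be $K$-modules, topologically free over $\CC[[h]]$. Let $A(u)$ and $B(u)$ be $K$-linear matrices on $X$ and $Z$, which are power series in $u$ congruent to $1$ modulo $h$. We call an even $K$-linear map $F\colon V\ot X\to Z$ an \emph{intertwiner of type $(A,B)$} if
\begin{equation}\label{int}
B(u)\,F=F\,T(u)\,A(u),
\end{equation}
where $T(u)$ acts on $V$. For $a\in V$, write $F_a=F(a\ot\cdot)$. We call $F_\vac$ the \emph{vacuum value} of $F$. In applications, the distinguished copy of $V$ need not be the first tensor factor.

\begin{lem}\label{lem1}
\textup{(1)} An intertwiner of a given type is determined by its vacuum value.

\textup{(2)} If $A(u)$ and $B(u)$ satisfy the $RTT$ relation, then every even $K$-linear map $f\colon X\to Z$ is the vacuum value of an intertwiner of type $(A,B)$.
\end{lem}

\begin{proof}
On the topologically free module $H=\om_K(X,Z)$, define a matrix $\rho(u)$ by $\rho(u)\varphi=B(u)\,\varphi\,A(u)^{-1}$. Condition \eqref{int} says that
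\begin{equation}\label{rec}
F_{T(u)a}=B(u)\,F_a\,A(u)^{-1},
\end{equation}
i.e., that the map $a\mapsto F_a$ intertwines $T(u)$ with $\rho(u)$. Hence, (1) follows from (V1). Next, we have
$$
\rho_1(u)\rho_2(v)\,\varphi=B_1(u)B_2(v)\,\varphi\,\big(A_1(u)A_2(v)\big)^{-1}.
$$
Moving the factor $u-v-hP$ through this expression from left to right reverses both products. Thus, $\rho(u)$ satisfies the $RTT$ relation, and (2) follows from (V2).
\end{proof}

The next lemma extends a further commutation relation from the vacuum value to the whole intertwiner.

\begin{lem}\label{lem2}
Let $F$ be an intertwiner of type $(A,B)$ and let $y\in K$ be invertible. Let $A'$ and $B'$ be $K$-linear matrices on $X$ and $Z$ such that $B'F_\vac=F_\vac A'$. Suppose that, for some even $Q\in\ndo(E\ot E)\ot K[[u]]$,
\begin{equation}\label{hyp}
R(y-u)\,A'_0A_1(u)=A_1(u)A'_0\,Q,\qquad
R(y-u+\kappa)\,B'_0B_1(u)=B_1(u)B'_0\,Q .
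\end{equation}
Then $B'F=F\,L(y)\,A'$, where $L(y)$ acts on $V$.
\end{lem}

\begin{proof}
Write $R_+=R(y-u+\kappa)$ and omit the other arguments. By \eqref{int}, \eqref{hyp} and \eqref{LT},
\begin{align*}
B'_0F\cdot T_1A_1&=B'_0B_1F=R_+^{-1}B_1\cdot B'_0F\cdot Q,\\
FL_0A'_0\cdot T_1A_1&=R_+^{-1}F\,T_1L_0\,R(y-u)\,A'_0A_1
=R_+^{-1}F\,T_1A_1\,L_0A'_0\,Q=R_+^{-1}B_1\cdot FL_0A'_0\cdot Q.
\end{align*}
So the difference $\Delta=B'F-FL(y)A'$ satisfies $\Delta_0T_1A_1=R_+^{-1}B_1\Delta_0Q$. Consider the closed submodule of all $a\in V$ such that $\Delta$ vanishes on $E\ot a\ot X$. It contains $\vac$, because $L(y)\vac=\vac$. Since $A_1$ is invertible and does not act on $V$, the last identity shows that it is stable under all $ht_{ij}^{(-r)}$, and hence under all $t_{ij}^{(-r)}$. By (V1), $\Delta=0$.
\end{proof}

\subsection{Vertex operator map and braiding}

Let $W$ be a restricted module of level $c$ and $K=\CC[z^{\pm1}][[h]]$. Apply Lemma \ref{lem1} to the inclusion of $X=W\ot K$ into $Z=W((z))_h$, with $A(u)=L(z+u)$ and $B(u)=T(z+u)$. We obtain an even map $Y_W(z)\colon V\ot W\to W((z))_h$ such that
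\begin{equation}\label{Y}
T(z+u)\,Y_W(z)=Y_W(z)\,T^1(u)\,L^2(z+u),\qquad Y_W(z)(\vac\ot w)=w.
\end{equation}
We write $Y_W(a,z)w=Y_W(z)(a\ot w)$ and $Y=Y_V$.

Next, take $X=V\ot K$, $Z=V\ot V\ot K$ and $f(a)=a\ot\vac$, with the distinguished copy of $V$ placed second. Put $A(u)=L^1(u-z)$ and $B(u)=L^1(u-z-\kappa)T^2(u)$. Lemma \ref{lem1} gives an even map $\Sc(z)\colon V\ot V\to V\ot V\ot K$ such that
\begin{equation}\label{S}
L^1(u-z-\kappa)\,T^2(u)\,\Sc(z)=\Sc(z)\,T^2(u)\,L^1(u-z),\qquad \Sc(z)(a\ot\vac)=a\ot\vac.
\end{equation}

\begin{pro}\label{comm}
We have
\begin{align}
L(x)\,Y_W(z)&=Y_W(z)\,L^1(x-z)\,L^2(x),\label{LY}\\
T(x)\,Y_W(z)&=Y_W(z)\,L^1(x-z-\kappa)\,T^2(x),\label{TY}\\
L^1(x-z)\,L^2(x)\,\Sc(z)&=\Sc(z)\,L^2(x)\,L^1(x-z).\label{LS}
\end{align}
Negative powers of $x-z$ are expanded in nonnegative powers of $z$ in \eqref{LY}, and in nonnegative powers of $x$ in \eqref{TY}. Identity \eqref{LS} holds over $\CC[x^{\pm1},z^{\pm1},(x-z)^{-1}][[h]]$.
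\end{pro}

\begin{proof}
In each case, we extend the scalars and apply Lemma \ref{lem2}.

For \eqref{LY}, let $K=\CC[x^{\pm1}]((z))[[h]]$, $X=W\ot K$ and $Z=W[x^{\pm1}]((z))_h$. Take
$$
y=x-z,\qquad A'=B'=L(x),\qquad Q=R(x-z-u).
$$
Then the conditions \eqref{hyp} are \eqref{AA} and \eqref{LT}.

For \eqref{TY}, let $K=\CC[z^{\pm1}][[x,h]]$, $X=W[z^{\pm1}][[x]]_h$ and $Z=W((z))[[x]]_h$. Take
$$
y=x-z-\kappa,\qquad A'=B'=T(x),\qquad Q=R(x-z-u).
$$
Then the conditions \eqref{hyp} are \eqref{TL} and \eqref{AA}.

For \eqref{LS}, let $K$ be the ring in the statement, $X=V\ot K$ and $Z=V\ot V\ot K$. Take
$$
y=x,\qquad A'=L^1(x-z),\qquad B'=L^1(x-z)L^2(x),\qquad Q=R(x-u).
$$
We have $B'f=fA'$, since $L(x)\vac=\vac$. The first condition in \eqref{hyp} is \eqref{AA}. The second follows by applying \eqref{AA} in the first copy of $V$ and then \eqref{LT} in the second.
\end{proof}

\subsection{Products of vertex operators}

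Put $z_0=z_1-z_2$ and consider the spaces
$$
Z^\circ=W[[z_1,z_2]][z_1^{-1},z_2^{-1}]_h\quad\subset\quad
Z=W[[z_1,z_2]][z_0^{-1},z_1^{-1},z_2^{-1}]_h .
$$
For $ij=12,20,21$, let $\iota_{ij}\colon Z\to W((z_i))((z_j))_h$ be the expansion in nonnegative powers of $z_j$.

\begin{pro}\label{three}
There is an even map $F\colon V\ot V\ot W\to Z$ such that
\begin{align}
\iota_{12}F&=Y_W(z_1)\big(1\ot Y_W(z_2)\big),\label{F12}\\
\iota_{20}F&=Y_W(z_2)\big(Y(z_0)\ot1\big),\label{F20}\\
\iota_{21}F&=Y_W(z_2)\big(1\ot Y_W(z_1)\big)\,\Sc_{12}(-z_0)\,\sigma_{12}.\label{F21}
\end{align}
Moreover, for any $a,b\in V$ and $p\geqslant0$, there is $q\geqslant0$ such that
\begin{equation}\label{pole}
z_0^q\,F(a\ot b\ot w)\in Z^\circ+h^pZ\qquad\text{for all }w\in W.
\end{equation}
\end{pro}

\begin{proof}
Let $K=\CC[z_0^{\pm1},z_1^{\pm1},z_2^{\pm1}][[h]]$ and $X=V\ot W\ot K$. By Lemma \ref{lem1}, there is an intertwiner $F$ with the vacuum value $b\ot w\mapsto Y_W(b,z_2)w$ such that
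\begin{equation}\label{Fint}
T(z_1+u)\,F=F\,T^1(u)\,L^2(z_0+u)\,L^3(z_1+u).
\end{equation}
The maps $\iota_{ij}F$ also satisfy \eqref{Fint}, with $K$ acting on the target through the corresponding expansion. The right-hand sides of \eqref{F12}--\eqref{F21} have the same vacuum value as $F$. So, by Lemma \ref{lem1}, it suffices to show that they satisfy \eqref{Fint}.

For \eqref{F12}, we use \eqref{Y}, and then \eqref{LY} with $x=z_1+u$:
\begin{align*}
T(z_1+u)\,Y_W(z_1)\big(1\ot Y_W(z_2)\big)
&=Y_W(z_1)\,T^1(u)L^2(z_1+u)\big(1\ot Y_W(z_2)\big)\\
&=Y_W(z_1)\big(1\ot Y_W(z_2)\big)\,T^1(u)L^2(z_0+u)L^3(z_1+u).
\end{align*}
For \eqref{F20}, we use \eqref{Y} twice, the first time with $z_0+u$ in place of $u$:
\begin{align*}
T(z_1+u)\,Y_W(z_2)\big(Y(z_0)\ot1\big)
&=Y_W(z_2)\,T^1(z_0+u)L^2(z_1+u)\big(Y(z_0)\ot1\big)\\
&=Y_W(z_2)\big(Y(z_0)\ot1\big)\,T^1(u)L^2(z_0+u)L^3(z_1+u).
\end{align*}
For \eqref{F21}, identity \eqref{TY} with $x=z_1+u$, followed by \eqref{Y}, gives
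$$
T(z_1+u)\,Y_W(z_2)\big(1\ot Y_W(z_1)\big)
=Y_W(z_2)\big(1\ot Y_W(z_1)\big)\,L^1(z_0+u-\kappa)T^2(u)L^3(z_1+u).
$$
It remains to note that, by \eqref{S},
$$
L^1(z_0+u-\kappa)T^2(u)\,\Sc(-z_0)\,\sigma=\Sc(-z_0)\,\sigma\,T^1(u)L^2(z_0+u).
$$

Finally, the vectors $a$ for which the last assertion holds for all $b$ and $p$ form a closed submodule containing $\vac$. Let $a$ belong to it. By \eqref{rec},
$$
F_{T(u)a}(b\ot w)=T(z_1+u)\,F_a\,L^3(z_1+u)^{-1}L^2(z_0+u)^{-1}(b\ot w).
$$
Modulo $h^{p+1}$, each coefficient of $L(z_0+u)^{-1}b$ with respect to $u$ involves finitely many vectors of $V$ and finitely many powers of $z_0^{-1}$, none of which depend on $w$. The matrices $T(z_1+u)$ and $L^3(z_1+u)^{-1}$ create no poles at $z_0=0$. Hence, \eqref{pole} holds for $ht_{ij}^{(-r)}a$ with $p+1$ in place of $p$. As $Z^\circ\cap hZ=hZ^\circ$, it holds for $t_{ij}^{(-r)}a$ and $p$. Now apply (V1).
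\end{proof}

\section{Quantum vertex superalgebra structure}\label{sec4}

In this section, we prove that $Y$, $Y_W$ and $\Sc$ have the properties asserted in \cite[Thm. 4.3]{BK2}. The notions below are those of \cite[Defs. 4.1 and 4.2]{BK2}, which adapt \cite{EK,Li} to the super case. Negative powers of $z_0+z_2$ and $z_1\pm z_2$ are expanded in nonnegative powers of $z_2$.

\begin{defn}\label{def}
Let $V$ be a $\ZZ_2$-graded topologically free $\CC[[h]]$-module with an even vector $\vac$ and even linear maps
$$
Y(z)\colon V\ot V\to V((z))_h,\qquad \Sc(z)\colon V\ot V\to V\ot V\ot\CC((z))[[h]].
$$
These data form an \emph{$h$-adic quantum vertex superalgebra} if the following hold.
\begin{enumerate}
\item \emph{Vacuum axioms}: $Y(\vac,z)a=a$ and $Y(a,z)\vac\in a+zV[[z]]$ for all $a\in V$.
\item \emph{Weak associativity}: for all $a,b,w\in V$ and $p\geqslant0$, there is $q\geqslant0$ with
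$$
(z_0+z_2)^q\Big(Y(a,z_0+z_2)Y(b,z_2)w-Y\big(Y(a,z_0)b,z_2\big)w\Big)\equiv0\mod h^p.
$$
\item \emph{$\Sc$-locality}: for all $a,b\in V$ and $p\geqslant0$, there is $q\geqslant0$ such that, for all $w\in V$,
$$
(z_1-z_2)^q\Big(Y(z_1)\big(1\ot Y(z_2)\big)\Sc_{12}(z_1-z_2)-Y(z_2)\big(1\ot Y(z_1)\big)\sigma_{12}\Big)(a\ot b\ot w)
$$
vanishes modulo $h^p$.
\item \emph{Unitarity} and \emph{shift condition}: with $\Dc a$ the coefficient of $z$ in $Y(a,z)\vac$,
$$
\Sc(z)^{-1}=\Sc_{21}(-z),\qquad [\Dc\ot1,\Sc(z)]=-\tfrac{d}{dz}\Sc(z).
$$
\item \emph{Quantum Yang--Baxter equation} and \emph{hexagon identity}:
\begin{align}
\Sc_{12}(z_1)\Sc_{13}(z_1+z_2)\Sc_{23}(z_2)&=\Sc_{23}(z_2)\Sc_{13}(z_1+z_2)\Sc_{12}(z_1),\label{ybe}\\
\Sc(z_1)\big(Y(z_2)\ot1\big)&=\big(Y(z_2)\ot1\big)\Sc_{23}(z_1)\Sc_{13}(z_1+z_2).\label{hex}
\end{align}
\end{enumerate}
A \emph{$V$-module} is a $\ZZ_2$-graded topologically free module $W$ with an even linear map $Y_W(z)\colon V\ot W\to W((z))_h$ such that $Y_W(\vac,z)=1$ and (2) holds for $w\in W$, with $Y_W$ in place of every $Y$ that acts on $W$.
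\end{defn}

Let $\bu=(u_1,\ldots,u_n)$ and $\bv=(v_1,\ldots,v_m)$. Matrices with the subscript $[n]$ act on the first $n$ factors of $E^{\ot(n+m)}$, and those with the subscript $[m]$ on the last $m$ factors. A shift such as $z+\bu$ is applied to every variable. Put
$$
R_{nm}(z)=\prod_{i=1,\ldots,n}^{\longrightarrow}\ \prod_{j=1,\ldots,m}^{\longleftarrow}R_{i\,n+j}(z+u_i-v_j),
$$
and define the series
\begin{align*}
\Phi_{nm}&=T^2_{[m]}(\bv)\,R_{nm}(z-hc)\,T^1_{[n]}(\bu)\,R_{nm}(z)^{-1}(\vac\ot\vac),\\
\Psi_{nm}&=R_{nm}(z)\,T^1_{[n]}(\bu)\,R_{nm}(z+hc)^{-1}\,T^2_{[m]}(\bv)(\vac\ot\vac).
\end{align*}

\begin{thm}[{\cite[Thm. 4.3]{BK2}}]\label{main}
Let $c\in\CC$ and $V=V^c(\glmn)$.

\textup{(1)} The module $V$ carries exactly one structure of $h$-adic quantum vertex superalgebra with the vacuum vector $\vac$ such that, for all $n,m\geqslant0$,
\begin{gather}
Y\big(T^+_{[n]}(\bu)\vac,z\big)=T^+_{[n]}(z+\bu)\,T^-_{[n]}(z+\bu+hc/2)^{-1},\label{Yform}\\
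\Sc(z)\,\Phi_{nm}=\Psi_{nm}.\label{Sform}
\end{gather}

\textup{(2)} Every restricted $\dyg$-module $W$ of level $c$ carries exactly one structure of $V$-module such that $Y_W\big(T^+_{[n]}(\bu)\vac,z\big)$ is the action of the right-hand side of \eqref{Yform} on $W$.
\end{thm}

\begin{proof}
We take the even maps $Y_W$, $Y$ and $\Sc$ defined by \eqref{Y} and \eqref{S}.

\smallskip\noindent\emph{Explicit formulas, uniqueness and vacuum axioms.}
By \eqref{Y}, we have
$$
Y_W(\vac,z)=1,\qquad Y_W(T(u)a,z)=T(z+u)\,Y_W(a,z)\,L(z+u)^{-1}.
$$
Iterating, we get \eqref{Yform} on $W$, and this formula determines $Y_W$ by (V1). It also gives
\begin{equation}\label{create}
Y\big(T_{[n]}(\bu)\vac,z\big)\vac=T_{[n]}(z+\bu)\vac,
\end{equation}
so the vacuum axioms follow from (V1).

Repeated use of \eqref{TL} yields
$$
L_{[m]}(\bv-z)\,T_{[n]}(\bu)=R_{nm}(z-\kappa)\,T_{[n]}(\bu)\,L_{[m]}(\bv-z)\,R_{nm}(z)^{-1}.
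$$
Since $L(x)\vac=\vac$, this identity and its shift by $z\mapsto z+\kappa$ show that
\begin{align*}
\Phi_{nm}&=T^2_{[m]}(\bv)\,L^1_{[m]}(\bv-z)\cdot T^1_{[n]}(\bu)(\vac\ot\vac),\\
\Psi_{nm}&=L^1_{[m]}(\bv-z-\kappa)\,T^2_{[m]}(\bv)\cdot T^1_{[n]}(\bu)(\vac\ot\vac).
\end{align*}
As $\Sc(z)$ fixes $V\ot\vac$, we obtain \eqref{Sform} by applying \eqref{S} $m$ times.

The uniqueness of $\Sc(z)$ is a consequence of the following fact:
\begin{itemize}
\item[$(*)$] an even $\CC((z))[[h]]$-linear operator $G$ on $V\ot V\ot\CC((z))[[h]]$ which annihilates all $\Phi_{nm}$ is zero.
\end{itemize}
Indeed, letting $n$ vary, we see from (V1) that $G\,T^2_{[m]}(\bv)L^1_{[m]}(\bv-z)$ vanishes on $V\ot\vac$. The matrix $L^1_{[m]}(\bv-z)$ is invertible and does not act on the second copy of $V$, so $G\,T^2_{[m]}(\bv)$ vanishes on $V\ot\vac$ too. Letting $m$ vary, we get $G=0$.

\smallskip\noindent\emph{Unitarity and shift condition.}
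In \eqref{Sform}, interchange the two copies of $V$ and the two groups of copies of $E$ with their variables, and replace $z$ by $-z$. By \eqref{uni}, this turns $R_{nm}(z+\varepsilon\kappa)$ into $R_{nm}(z-\varepsilon\kappa)^{-1}$ for $\varepsilon=0,\pm1$. The result is
$$
\Sc_{21}(-z)\big(R_{nm}(z)^{-1}\Psi_{nm}R_{nm}(z)\big)=R_{nm}(z)^{-1}\Phi_{nm}R_{nm}(z),
$$
i.e., $\Sc_{21}(-z)\Psi_{nm}=\Phi_{nm}$. So $\Sc_{21}(-z)\Sc(z)=1$ by $(*)$. Conjugating by $\sigma$ and changing the sign of $z$ gives the product in the opposite order.

Let $\partial=\sum_i\partial/\partial u_i$ and $\nabla=\Dc\ot1+d/dz$. By \eqref{create}, $\Dc$ acts on $T_{[n]}(\bu)\vac$ as $\partial$, and clearly $d/dz$ acts on $R_{nm}(z+\varepsilon\kappa)^{\pm1}$ as $\partial$. Hence, $\nabla\Phi_{nm}=\partial\Phi_{nm}$ and $\nabla\Psi_{nm}=\partial\Psi_{nm}$. Therefore, the $\CC((z))[[h]]$-linear operator
$$
[\nabla,\Sc(z)]=[\Dc\ot1,\Sc(z)]+\tfrac{d}{dz}\Sc(z)
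$$
annihilates all $\Phi_{nm}$, and it is zero by $(*)$.

\smallskip\noindent\emph{Quantum Yang--Baxter equation.}
We work over $K=\CC[z_1^{\pm1},z_2^{\pm1},(z_1+z_2)^{-1}][[h]]$. Abbreviate $L^1=L^1(u-z_1-z_2)$, $L^2=L^2(u-z_2)$ and $T^3=T^3(u)$, and let a bar denote the shift $u\mapsto u-\kappa$. Write $A\xrightarrow{\,G\,}B$ for the identity $GA=BG$. By \eqref{S} and \eqref{LS}, with the arguments of $\Sc_{ij}$ as in \eqref{ybe}, we have
\begin{align*}
&T^3L^2L^1\xrightarrow{\,\Sc_{23}\,}\bar L^2T^3L^1\xrightarrow{\,\Sc_{13}\,}\bar L^2\bar L^1T^3\xrightarrow{\,\Sc_{12}\,}\bar L^1\bar L^2T^3,\\
&T^3L^2L^1\xrightarrow{\,\Sc_{12}\,}T^3L^1L^2\xrightarrow{\,\Sc_{13}\,}\bar L^1T^3L^2\xrightarrow{\,\Sc_{23}\,}\bar L^1\bar L^2T^3.
\end{align*}
Thus, the two sides of \eqref{ybe} are intertwiners of the same type with respect to the third copy of $V$. Both send $a\ot b\ot\vac$ to $\Sc(z_1)(a\ot b)\ot\vac$, so they are equal by Lemma \ref{lem1}.

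\smallskip\noindent\emph{Hexagon identity.}
Now let $K=\CC[z_1^{\pm1}]((z_2))[[h]]$ and $Z=(V\ot V)[z_1^{\pm1}]((z_2))_h$. Keep the notation above, except that $L^2=L^2(u-z_1)$. By \eqref{S} and \eqref{LY}, with the arguments of $Y$ and $\Sc$ as in \eqref{hex}, we have
\begin{align*}
&T^3L^1L^2\xrightarrow{\,Y\ot1\,}T^2(u)L^1(u-z_1)\xrightarrow{\ \Sc\ }L^1(u-z_1-\kappa)T^2(u),\\
&T^3L^1L^2\xrightarrow{\,\Sc_{13}\,}\bar L^1T^3L^2\xrightarrow{\,\Sc_{23}\,}\bar L^1\bar L^2T^3\xrightarrow{\,Y\ot1\,}L^1(u-z_1-\kappa)T^2(u).
\end{align*}
Again, the two sides of \eqref{hex} are intertwiners of the same type. Both send $a\ot b\ot\vac$ to $Y(a,z_2)b\ot\vac$, so they are equal.

\smallskip\noindent\emph{Weak associativity.}
Let $F$ be as in Proposition \ref{three}. Given $a,b\in V$, $w\in W$ and $p$, choose $q$ so that, modulo $h^p$, the element $z_1^qF(a\ot b\ot w)$ lies in
$$
W[[z_1,z_2]][z_0^{-1},z_2^{-1}]=W[[z_0,z_2]][z_0^{-1},z_2^{-1}].
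$$
Such an element is unchanged by $\iota_{20}$. It is also unchanged by $\iota_{12}$ followed by the substitution $z_1=z_0+z_2$. By \eqref{F12} and \eqref{F20}, this is the weak associativity on $W$, and in particular on $V$.

\smallskip\noindent\emph{$\Sc$-locality.}
Take $W=V$. The maps $\iota_{12}$ and $\iota_{21}$ agree on $Z^\circ$. Hence, by \eqref{pole}, given $a,b\in V$ and $p$, there is $q$ such that
$$
(z_1-z_2)^q\,(\iota_{21}F-\iota_{12}F)\big(\sigma(a\ot b)\ot w\big)\equiv0\mod h^p\qquad\text{for all }w\in V.
$$
Substituting \eqref{F12} and \eqref{F21} and interchanging $z_1$ and $z_2$, we obtain the $\Sc$-locality. This completes the proof of both assertions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} R. Abedin, W. Niu, \emph{Double Yangian, factorization, and qKZ-equation for cotangent Lie algebras}, arXiv:2512.16996.

\bibitem{BK} L. Bagnoli, S. Ko\v{z}i\'{c}, \emph{Double Yangian and reflection algebras of the Lie superalgebra $\mathfrak{gl}_{m|n}$}, Commun. Contemp. Math. \textbf{27} (2025); arXiv:2311.02410.

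\bibitem{BK2} L. Bagnoli, S. Ko\v{z}i\'{c}, \emph{Double Yangian and reflection algebras of the Lie superalgebra $\mathfrak{gl}_{M|N}$, II: Quantum currents}, arXiv:2608.12162.

\bibitem{BJK} M. Butorac, N. Jing, S. Ko\v{z}i\'{c}, \emph{$h$-adic quantum vertex algebras associated with rational $R$-matrix in types $B$, $C$ and $D$}, Lett. Math. Phys. \textbf{109} (2019), 2439--2471; arXiv:1904.03771.

\bibitem{DGK} A. De Sole, M. Gardini, V. G. Kac, \emph{On the structure of quantum vertex algebras}, J. Math. Phys. \textbf{61} (2020), 011701; arXiv:1906.05051.

\bibitem{EK} P. Etingof, D. Kazhdan, \emph{Quantization of Lie bialgebras, V}, Selecta Math. (N.S.) \textbf{6} (2000), 105--130; arXiv:math/9808121.

\bibitem{FHL} I. B. Frenkel, Y.-Z. Huang, J. Lepowsky, \emph{On axiomatic approaches to vertex operator algebras and modules}, Mem. Amer. Math. Soc. \textbf{104} (1993), no. 494.

\bibitem{Gar} M. Gardini, \emph{Quantum vertex algebras}, Ph.D. thesis, Sapienza Universit\`{a} di Roma, 2018.

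\bibitem{JKLT} N. Jing, F. Kong, H. Li, S. Tan, \emph{Deforming vertex algebras by vertex bialgebras}, arXiv:2101.01464.

\bibitem{JKMY} N. Jing, S. Ko\v{z}i\'{c}, A. Molev, F. Yang, \emph{Center of the quantum affine vertex algebra in type $A$}, J. Algebra \textbf{496} (2018), 138--186; arXiv:1603.00237.

\bibitem{Kas} C. Kassel, \emph{Quantum Groups}, Graduate Texts in Mathematics 155, Springer, New York, 1995.

\bibitem{Li0} H. Li, \emph{Pseudoderivations, pseudoautomorphisms and simple current modules for vertex algebras}, Contemp. Math. \textbf{392} (2005), 55--65.

\bibitem{Li} H. Li, \emph{$\hbar$-adic quantum vertex algebras and their modules}, Comm. Math. Phys. \textbf{296} (2010), 475--523.

\bibitem{Naz} M. L. Nazarov, \emph{Quantum Berezinian and the classical Capelli identity}, Lett. Math. Phys. \textbf{21} (1991), 123--131.

\bibitem{RS} N. Yu. Reshetikhin, M. A. Semenov-Tian-Shansky, \emph{Central extensions of quantum current groups}, Lett. Math. Phys. \textbf{19} (1990), 133--142.

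\bibitem{Z} Y.-Z. Zhang, \emph{Super-Yangian double and its central extension}, Phys. Lett. A \textbf{234} (1997), 20--26.

\end{thebibliography}

\end{document}
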